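\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Regular types non-orthogonal to\\ generically stable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\nor}{\not\perp}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\def \tp {{\rm tp}}
\def \cl {{\rm cl}}
\def \strok {\upharpoonright}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We prove that a regular type which is non-orthogonal to an arbitrary generically stable type, or even to a generically stable Keisler measure, is generically stable. Non-orthogonality of arbitrary global types is transitive through such a type. On the other hand, every graph is the non-orthogonality graph of a family of symmetric, regular types in a simple theory. This answers a question of Tanovi\'c in the negative.
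\end{abstract}

Pillay and Tanovi\'c \cite{PT} carried the notion of a regular type over from stable theories to global invariant types in arbitrary theories. A regular type induces a closure operation on its locus, and it belongs to one of three classes:

\smallskip
- Generically stable types. The closure operation is a pregeometry, and every formula outside the type defines a set of finite dimension.

\smallskip
- Symmetric types which are not generically stable. The closure operation is still a pregeometry, but some formula outside the type has infinite dimension.

\smallskip
- Asymmetric types. Morley sequences are increasing in a definable partial order.

\smallskip
Tanovi\'c \cite[Theorem 1]{T} proved that a regular type non-orthogonal to a generically stable \emph{regular} type is generically stable, and that $\nor$ is an equivalence relation on the first class. Moconja and Tanovi\'c \cite[Theorem 5.9]{MT} proved that $\nor$ is an equivalence relation on the third class, and that types of this class are orthogonal to all symmetric invariant types. In a related direction, Mennuni \cite{Me} showed that generic stability passes from a type to any type that it dominates.

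The argument in \cite{T} rests on the fact that a generically stable regular type has weight one, so it needs regularity on both sides. We show that the generically stable side need not be regular, and need not even be a type. Generically stable measures are the frequency interpretation measures of \cite{HPS}; see \cite{CG,CGH}.

\begin{thm}\label{Tmain}
Suppose that $\q$ is a regular type and that $\mu$ is a generically stable Keisler measure (for instance, any generically stable type). If $\mu\nor\q$ then $\q$ is generically stable.
\end{thm}

Since $\q\nor\q$, this characterizes the first class: a regular type lies outside it exactly when it is orthogonal to all generically stable measures. The regularity of $\q$ cannot be dropped, because the product of a non-algebraic generically stable type $\p$ with any invariant type is non-orthogonal to $\p$.

The second half of Tanovi\'c's theorem extends as well. In part (1) below, neither regularity nor invariance is required of the two outer terms. Given Theorem \ref{Tmain}, part (2) is a short consequence of the weight one property from \cite{T}.

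\begin{thm}\label{Ttrans}
Suppose that $\q$ is regular and non-orthogonal to some generically stable measure. Then:

\smallskip (1) \ For every global Keisler measure $\nu$ and every global type $\rr$: \ if $\nu\nor\q$ and $\rr\nor\q$ then $\nu\nor\rr$.

\smallskip (2) \ An invariant type is non-orthogonal to $\q$ if and only if it dominates $\q$.
\end{thm}

Question 1 of \cite{T} asks whether $\nor$ is an equivalence relation on all symmetric regular types. A positive answer would make it an equivalence relation on all regular types. We show that, on the contrary, any graph can occur in the second class.

\begin{thm}\label{Tgraph}
For every graph $\Gamma$ there are a simple theory $T_\Gamma$ and global types $\p_v$, indexed by the vertices of $\Gamma$, such that:

\smallskip (1) \ Each $\p_v$ is regular over $\emptyset$, symmetric, definable and finitely approximated (hence finitely satisfiable) in a small model.

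\smallskip (2) \ For $v\neq w$: \ $\p_v\nor\p_w$ if and only if $v$ and $w$ are adjacent.

\smallskip (3) \ If $v$ is not an isolated vertex then $\p_v$ is not generically stable.
\end{thm}

A path with three vertices answers the question. The theorem also shows that in Theorems \ref{Tmain} and \ref{Ttrans} generic stability cannot be weakened to finite approximability, even for types in simple theories. Symmetric regular types which are not generically stable appear already in \cite{PT}. Conant and Gannon \cite{CG} found finitely approximated types which are not generically stable. They noted that their examples all have ${\rm TP}_2$, and raised the possibility that the two notions agree in simple theories. Theorem \ref{Tgraph} rules this out.

Section \ref{Sprel} collects what we need about measures, and Section \ref{Sreg} what we need about regular types. Theorems \ref{Tmain} and \ref{Ttrans} are proved in Section \ref{Sorth}. The main step is Proposition \ref{Palt}: for $\mu$-almost all $a$, a formula $\phi(a,y)$ alternates boundedly often along Morley sequences in $\q$. Conant, Gannon and Hanson \cite{CGH} recently proved that generically stable measures are closed under products; our proof does not use that theorem. Section \ref{Sex} contains the construction for Theorem \ref{Tgraph}.

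\section{Preliminaries}\label{Sprel}

We follow the notation of \cite{T}, except that single letters may stand for finite tuples. The monster model is $\bar M$, the letter $M$ denotes a small model, and countable unions of small sets are small. If $\q$ is $A$-invariant, then $(b_i)$ is a Morley sequence in $\q$ over $A$ when $b_i\models\q_{\strok Ab_{<i}}$ for all $i$. Subsequences of Morley sequences are Morley sequences, and finite Morley sequences of equal length have the same type over $A$. In a product $\p\otimes\q$ the left factor is realized first.

An $A$-invariant type $\q$ is \emph{generically stable} if no formula over $\bar M$ which lies outside $\q$ is satisfied by all terms of an infinite Morley sequence in $\q$ over $A$. This does not depend on $A$, and generically stable types are definable and symmetric; see \cite{PT} and \cite[Proposition 3.2]{CG}.

\smallskip
A global \emph{Keisler measure} $\mu(x)$ is a finitely additive probability measure on the formulas in $x$ over $\bar M$. We identify it with a regular Borel measure on $S_x(\bar M)$, and we regard types as $\{0,1\}$-valued measures. Type-definable sets are measured as closed sets of types. Thus the measure of a set which is type-definable over $B$ is the infimum of the measures of the $B$-definable sets containing it.

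We write $\mu\perp\q$ if there is only one global measure in $(x,y)$ with marginals $\mu(x)$ and $\q(y)$. When $\mu$ is a type $\p$, this is the usual condition that $\p(x)\cup\q(y)$ is complete. For formulas $\phi(x,y)$ and $\sigma(y)$, let $D_{\sigma,\phi}(x)$ be the formula
$$\forall y\,y'\,\big(\sigma(y)\wedge\sigma(y')\Rightarrow(\phi(x,y)\Leftrightarrow\phi(x,y'))\big),$$
which says that $\sigma(y)$ \emph{decides} $\phi(x,y)$. Let $N_\phi(\q)$ be the closed set of all $s\in S_x(\bar M)$ such that $s(x)\cup\q(y)$ is consistent both with $\phi$ and with $\neg\phi$. By compactness its complement is the directed union of the clopen sets $D_{\sigma,\phi}$ for $\sigma\in\q$, so
$$\mu(N_\phi(\q))=1-\sup_{\sigma\in\q}\mu(D_{\sigma,\phi}).$$
The following criterion is standard.

\begin{fact}\label{Forth}
Let $\mu(x)$ be a global measure and $\q(y)$ a global type. Then $\mu\perp\q$ if and only if $\mu(N_\phi(\q))=0$ for all formulas $\phi(x,y)$ over $\bar M$.
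\end{fact}
\begin{proof}
Let $C^+$ and $C^-$ be the closed sets of those $s$ for which $s\cup\q$ is consistent with $\phi$ and with $\neg\phi$, respectively. Regular Borel measures lift along continuous surjections of compact Hausdorff spaces. Lift the restriction of $\mu$ to $C^+$ to the space of types containing $\q\cup\{\phi\}$, and lift the rest of $\mu$ to the space of types containing $\q$. The sum $\lambda^+$ has marginals $\mu$ and $\q$, and $\lambda^+(\phi)\geq\mu(C^+)$. In the same way we get $\lambda^-$ with $\lambda^-(\neg\phi)\geq\mu(C^-)$. Since $\mu(C^+)+\mu(C^-)=1+\mu(N_\phi(\q))$, we have $\lambda^+\neq\lambda^-$ if $\mu(N_\phi(\q))>0$.

Conversely, if $\lambda$ has marginals $\mu$ and $\q$, and $\sigma\in\q$, then $\lambda(\phi)$ lies between $\mu(\forall y(\sigma\Rightarrow\phi))$ and $\mu(\exists y(\sigma\wedge\phi))$. These bounds differ by $1-\mu(D_{\sigma,\phi})$, so $\lambda(\phi)$ is determined if $\mu(N_\phi(\q))=0$.
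\end{proof}

A measure $\mu$ is \emph{definable over $M$} if, for every formula $\phi(x,z)$ over $M$, the number $\mu(\phi(x,c))$ depends only on $\tp(c/M)$, and does so continuously. Its powers are then defined by
$$\mu^{n+1}(\psi(x_1,\dots,x_{n+1}))=\int\mu(\psi(a_1,\dots,a_n,x))\,d\mu^n(\bar a).$$
They are definable over $M$, and the product is associative \cite[Proposition 2.6]{CG}:
$$\mu^{m+n}(\psi)=\int\mu^n(\psi(\bar a,\bar x))\,d\mu^m(\bar a).$$
The marginal of $\mu^n$ on $x_{i_1},\dots,x_{i_m}$, where $i_1<\dots<i_m$, is $\mu^m$. For type-definable sets $X_i$ we have $\mu^n(X_1\times\dots\times X_n)=\prod\mu(X_i)$. Applying associativity to the $M$-definable sets containing $Y$ gives the next fact.

\begin{fact}\label{Ffibre}
Suppose that $\mu$ is definable over $M$, and that $X$ and $Y$ are sets of $m$-tuples and of $(m+n)$-tuples, type-definable over $M$. If $\mu^n(\{\bar b\,|\,\bar a\bar b\in Y\})\geq t$ for all $\bar a\in X$, then $\mu^{m+n}(Y)\geq t\,\mu^m(X)$.
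\end{fact}

\begin{defn}
A sequence $(a_1,\dots,a_n)$ is a \emph{$\delta$-sample} of $\mu$ for $\phi(x,z)$ if
$$\Big|\,\mu(\phi(x,c))-\tfrac1n\,|\{i\,|\models\phi(a_i,c)\}|\,\Big|<\delta\quad\mbox{for all } c\in\bar M.$$

(i) \ $\mu$ is \emph{finitely approximated} in $M$ if $M$ contains a $\delta$-sample for every $\phi$ and every $\delta>0$.

(ii) \ $\mu$ is \emph{generically stable over $M$} if it is definable over $M$ and, for every $\phi$ and $\delta>0$, there are formulas $\theta_n(x_1,\dots,x_n)$ over $M$ such that $\mu^n(\theta_n)\to1$ and every solution of $\theta_n$ is a $\delta$-sample for $\phi$.
\end{defn}

Generic stability over $M$ persists over larger models. For types, (ii) agrees with the earlier definition by \cite[Proposition 3.2]{CG}.

\begin{lem}\label{Lsample}
Suppose that $\mu$ is generically stable over $M$, that $X$ is type-definable over $M$, and that $I$ is a set of positive integers. For $m\in I$ let $Y_m\subseteq X^m$ be type-definable over $M$, with $\mu^m(Y_m)=\mu(X)^m$. Let $\Delta$ be a finite set of formulas over $M$ and let $\delta>0$. Then for all large $n$ there is $(a_1,\dots,a_n)$ such that:

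\smallskip (a) \ it is a $\delta$-sample for each formula in $\Delta$;

(b) \ the set $J=\{i\,|\,a_i\in X\}$ has at least $(\mu(X)-\delta)n$ elements;

(c) \ $(a_{i_1},\dots,a_{i_m})\in Y_m$ whenever $m\in I$ and $i_1<\dots<i_m$ belong to $J$.
\end{lem}
\begin{proof}
Consider the measure $\mu^n$ on types over $M$. Condition (a) holds on a set whose measure tends to $1$. So does (b), by the weak law of large numbers, since the events $a_i\in X$ are independent. Condition (c) fails only on a finite union of null sets.
\end{proof}

The next estimate is the one used in \cite[Proposition 2.10]{CG} for products of finitely approximated measures. For $u\in\{1,\dots,n\}^m$ we write $a_u=(a_{u(1)},\dots,a_{u(m)})$.

\begin{lem}\label{Lgrid}
Let $\mu$ be definable. Suppose that $(a_1,\dots,a_n)$ is a $\delta$-sample for each of the $m$ formulas obtained from $\psi(z,x_1,\dots,x_m)$ by taking one $x_j$ as the object variable and the other variables as parameters. Then for all $c$:
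$$\big|\,\mu^m(\psi(c,\bar x))-n^{-m}\,|\{u\,|\models\psi(c,a_u)\}|\,\big|\leq m\delta.$$
\end{lem}
\begin{proof}
Approximating the integrand in the definition of $\mu^m$ by the sample, we see that $\mu^m(\psi(c,\bar x))$ is within $\delta$ of $\frac1n\sum_i\mu^{m-1}(\psi(c,x_1,\dots,x_{m-1},a_i))$. Repeat this for $x_{m-1},\dots,x_1$.
\end{proof}

\section{Regularity}\label{Sreg}

We use the definition from \cite{T}. A non-algebraic, $A$-invariant type $\q$ is \emph{regular over $A$} if $\q_{\strok B}\vdash\q_{\strok Bb}$ whenever $B\supseteq A$ and $b$ realizes $\q_{\strok A}$ but not $\q_{\strok B}$. It is \emph{regular} if it is regular over some small set. Regularity over $A$ implies regularity over every small $B\supseteq A$. For a set $C$ of realizations of $\q_{\strok B}$ put
$$\cl_{\q,B}(C)=\{b\models\q_{\strok B}\,|\,b\not\models\q_{\strok BC}\}.$$
The dichotomy theorem of Pillay and Tanovi\'c \cite{PT}, in the form given in \cite[Theorem 2.9]{T}, is as follows.

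\begin{fact}\label{Fdich}
Let $\q$ be regular over $A$. Then $\cl_{\q,B}$ is a closure operation for all $B\supseteq A$. If $\q$ is symmetric then it is a pregeometry, whose independent sequences are the Morley sequences over $B$. If $\q$ is asymmetric then, for some finite extension $A_0$ of $A$, Morley sequences over $A_0$ are strictly increasing in an $A_0$-definable partial order.
\end{fact}

We call $M$ a \emph{base} for $\q$ if it contains such a set $A$ and, in the asymmetric case, also $A_0$. A \emph{Morley set} over $M$ is a finite set which can be enumerated as a Morley sequence in $\q$ over $M$. The following weak form of exchange lets us treat both cases at once. Its asymmetric case comes from the description of $\cl_{\q,M}$ in \cite{MT}.

\begin{lem}\label{Lexch}
Suppose that $M$ is a base for $\q$, that $C$ is a Morley set over $M$, and that $(b_1,\dots,b_n)$ is a Morley sequence over $M$ with $n>|C|$. Then $C\cup\{b_i\}$ is a Morley set for some $b_i\notin C$.
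\end{lem}
\begin{proof}
In the symmetric case this is the augmentation property of independent sets in a pregeometry. Let $\q$ be asymmetric and write $\cl$ for $\cl_{\q,M}$. Suppose that $b,c\models\q_{\strok M}$ and $c\notin\cl(b)$. Then $(b,c)$ is a Morley sequence, so $b<c$. Hence $(c,b)$ is not a Morley sequence, that is, $b\in\cl(c)$. It follows that the closures of singletons form a chain, and that the closure of a finite non-empty set is the largest among the closures of its elements. So a finite sequence of realizations of $\q_{\strok M}$ is a Morley sequence exactly when the closures of its terms strictly increase. Choose $i$ such that $\cl(b_i)\neq\cl(c)$ for all $c\in C$.
\end{proof}

We will also need Tanovi\'c's weight one property, but only for Theorem \ref{Ttrans}(2).

\begin{fact}[{\cite[Proposition 3.3]{T}}]\label{Fwt}
Let $\q$ be generically stable and regular over $M$, and let $\mathfrak s$ and $\rr$ be $M$-invariant. If $dc\models(\mathfrak s\otimes\rr)_{\strok M}$ and $b\models\q_{\strok M}$, then $b\models\q_{\strok Md}$ or $b\models\q_{\strok Mc}$.
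\end{fact}

\section{Orthogonality}\label{Sorth}

Fix a regular type $\q(y)$ and a formula $\phi(x,y)$. Let $B$ contain the parameters of $\phi$ and a base for $\q$. A Morley sequence $(b_1,\dots,b_k)$ in $\q$ is \emph{alternating for $a$} if $\phi(a,b_l)$ and $\phi(a,b_{l+1})$ have opposite truth values for all $l<k$. For $k\geq1$, let $G_k(B)$ be the set of all $a$ for which some Morley sequence over $B$ of length $k$ is alternating. This set is type-definable over $B$, and it decreases as $k$ or $B$ grows. Every $a$ belongs to $G_1(B)$.

\begin{prop}\label{Palt}
Suppose that $M$ is a base for $\q$, that $\phi$ is over $M$, and that $\mu(x)$ is generically stable over $M$. Then $\mu(\bigcap_kG_k(M))=0$.
\end{prop}
\begin{proof}
All Morley sequences and Morley sets in this proof are in $\q$ over $M$. Let $X=\bigcap_kG_k(M)$, and assume that $\varepsilon=\mu(X)>0$.

Given a finite family $\bar a=(a_j)$, a \emph{word} is a finite sequence $s=(s_1,\dots,s_k)$ of sets of indices. A Morley sequence $(b_1,\dots,b_k)$ \emph{spells $s$ on $\bar a$} if $\{j\,|\models\phi(a_j,b_l)\}=s_l$ for all $l$. Let $Y_m$ be the set of $m$-tuples on which every word can be spelled. It is type-definable over $M$, invariant under permutations of coordinates, and contained in $X^m$. Also $Y_1=X$, because any finite pattern of truth values occurs as a subsequence of a long alternating one. We need two observations.

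\smallskip
(A) \ \emph{If $a\in X$, $C$ is a Morley set and $C_0\subseteq C$, then there is $a'\equiv a\,(M)$ such that $\{c\in C\,|\models\phi(a',c)\}=C_0$.}

Indeed, enumerate $C$ as a Morley sequence and spell the corresponding word on $a$. Then move the spelling sequence onto $C$ by an automorphism over $M$.

\smallskip
(B) \ \emph{If $\bar a\in Y_m$ and $C$ is a Morley set, then every word can be spelled on $\bar a$ by a sequence which is disjoint from $C$ and whose union with $C$ is a Morley set.}

Indeed, let the word have length $k$. Repeat each of its letters $|C|+k$ times and spell the resulting word. The spelling sequence consists of $k$ blocks. By Lemma \ref{Lexch} we can successively add to $C$ one new element from each block, keeping a Morley set. The chosen elements spell the original word.

\smallskip
We \emph{claim} that $\mu^m(Y_m)=\varepsilon^m$ for all $m\geq1$. This holds for $m=1$; assume it for $m$. Since $Y_{m+1}\subseteq X^{m+1}$, by Fact \ref{Ffibre} it suffices to prove
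\begin{equation}\label{Efibre}
\mu^m(\psi(a_0,x_1,\dots,x_m))\geq\varepsilon^m
\end{equation}
for every $a_0\in X$ and every formula $\psi(x_0,\dots,x_m)$ over $M$ which holds on $Y_{m+1}$. The tuples on which a given word can be spelled form a type-definable set, and spelling a concatenation of words spells each of them. So by compactness there is a single word $s=(s_1,\dots,s_k)$, with $s_l\subseteq\{0,\dots,m\}$, such that $\psi$ holds of every tuple on which $s$ can be spelled.

Let $0<\delta<\varepsilon$. Apply Lemma \ref{Lsample} to $X$, the set $Y_m$, and the $m$ formulas associated with $\psi$ in Lemma \ref{Lgrid}, with $x_0$ in the role of $z$. For large $n$ we obtain $(a_1,\dots,a_n)$ and $J$. Let $U$ be the set of injective $m$-tuples from $J$. Then $a_u\in Y_m$ for all $u\in U$. Using (B) repeatedly, choose for each $u\in U$ a sequence $(b_{u,1},\dots,b_{u,k})$ which spells $(s_1\smallsetminus\{0\},\dots,s_k\smallsetminus\{0\})$ on $a_u$, in such a way that all the $b_{u,l}$ are distinct and together form a Morley set. By (A) there is $a_0'\equiv a_0\,(M)$ such that, for all $u$ and $l$,
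$$\models\phi(a_0',b_{u,l})\quad\mbox{if and only if}\quad 0\in s_l.$$
Thus $s$ is spelled on $(a_0',a_u)$, and $\psi(a_0',a_u)$ holds for every $u\in U$. By the $M$-invariance of $\mu^m$ and Lemma \ref{Lgrid},
$$\mu^m(\psi(a_0,\bar x))=\mu^m(\psi(a_0',\bar x))\geq\frac{|U|}{n^m}-m\delta\geq\Big(\varepsilon-\delta-\frac mn\Big)^m-m\delta.$$
Letting $n\to\infty$ and then $\delta\to0$, we get (\ref{Efibre}). The claim is proved.

\smallskip
Now apply Lemma \ref{Lsample} to $X$, all the sets $Y_m$, the formula $\phi$ and $\delta=\varepsilon/4$. We obtain $(a_1,\dots,a_n)$ and $J$, with $|J|\geq3\varepsilon n/4$ and $(a_i\,|\,i\in J)\in Y_{|J|}$. For each $i\notin J$ choose $k_i$ with $a_i\notin G_{k_i}(M)$. Then $\phi(a_i,y)$ changes its truth value fewer than $k_i$ times along any Morley sequence. Spell the word $(J,\emptyset,J,\emptyset,\dots)$ of length $2+\sum_{i\notin J}k_i$ on $(a_i\,|\,i\in J)$. The spelling sequence has two consecutive terms $b,b'$ such that $\phi(a_i,b)\Leftrightarrow\phi(a_i,b')$ holds for all $i\notin J$. So the frequencies of $\phi(x,b)$ and $\phi(x,b')$ in the sample differ by $|J|/n\geq3\varepsilon/4$. But $b\equiv b'\,(M)$, so both frequencies are within $\varepsilon/4$ of the number $\mu(\phi(x,b))=\mu(\phi(x,b'))$. This is a contradiction.
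\end{proof}

\noindent{\em Proof of Theorem \ref{Tmain}.} \ Suppose that $\q$ is regular and not generically stable. Fix $\phi(x,y)$ and $0<\varepsilon<1/3$. We will find $\sigma\in\q$ with $\mu(D_{\sigma,\phi})\geq1-3\varepsilon$. By Fact \ref{Forth} this proves $\mu\perp\q$.

Choose a base $M$ for $\q$ such that $\phi$ is over $M$ and $\mu$ is generically stable over $M$. The numbers $\mu(G_k(B))$ decrease as $B$ grows. So, after adding to $M$ countably many small sets which approach the infima, we may assume:
\begin{equation}\label{Emin}
\mu(G_k(B))=\mu(G_k(M))\quad\mbox{for all $k$ and all small $B\supseteq M$.}
\end{equation}
By Proposition \ref{Palt}, the sets $G_k(M)\smallsetminus G_{k+1}(M)$ partition a set of measure $1$. By the regularity of the measure there are sets $K_k\subseteq G_k(M)\smallsetminus G_{k+1}(M)$, for $1\leq k\leq N$, which are type-definable over $M$ and whose union $X$ has measure greater than $1-\varepsilon$. A \emph{witness} for $a\in K_k$ is a Morley sequence over $M$ of length $k$ which is alternating for $a$.

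Since $\q$ is not generically stable, some $\theta(y,d)\notin\q$ is satisfied by all terms of an infinite Morley sequence over $M$. Here $\theta(y,z)$ has no parameters. Hence every finite Morley sequence over $M$ is contained in $\theta(\bar M,d')$ for some $d'\equiv d\,(M)$.

\smallskip
\emph{Claim 1. There is $\chi(y,z)$ over $M$ such that $\chi(y,d)\in\q$ and, for all $d'$, the formula $\chi(y,d')$ decides $\phi(a,y)$ whenever $a\in X$ has a witness contained in $\theta(\bar M,d')$.}

Let $r(y,z)=\tp(c,d/M)$, where $c\models\q_{\strok Md}$. Fix $k\leq N$. Suppose that $a\in K_k$ has a witness $\bar b=(b_1,\dots,b_k)$ contained in $\theta(\bar M,d')$, and that $(c',d')\models r$. Then $c'\models\q_{\strok Md'}$ and $\theta(y,d')\notin\q$. Each $b_l$ realizes $\q_{\strok M}$ but not $\q_{\strok Md'}$, so $k$ applications of regularity give $\q_{\strok Md'}\vdash\q_{\strok Md'\bar b}$. Therefore $(\bar b,c')$ is a Morley sequence over $M$. Since $a\notin G_{k+1}(M)$, we get
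$$\models\phi(a,c')\Leftrightarrow\phi(a,b_k).$$
The assumptions on $(a,\bar b,c',d')$ form a partial type over $M$. By compactness the conclusion still holds if $r$ is replaced by a single formula $\chi_k\in r$. The formula $\chi=\bigwedge_{k\leq N}\chi_k$ is as required.

\smallskip
Let $W_m$ be the set of all $(a_1,\dots,a_m)\in X^m$ having witnesses $\bar b_1,\dots,\bar b_m$ whose concatenation is a Morley sequence over $M$. It is a finite union of sets type-definable over $M$, so it is type-definable over $M$.

\smallskip
\emph{Claim 2. $\mu^m(W_m)=\mu(X)^m$ for all $m\geq1$.}

We have $W_1=X$. Let $\bar a\in W_m$, and let $\bar b$ be the concatenation of suitable witnesses. Then $(\bar a,a)\in W_{m+1}$ for every $a$ in
$$\bigcup_{k\leq N}\big(K_k\cap G_k(M\bar b)\big).$$
By (\ref{Emin}) the set $G_k(M)\smallsetminus G_k(M\bar b)$ is null, so this union has measure $\mu(X)$. The claim follows by induction from Fact \ref{Ffibre}.

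\smallskip
Let $D(x,z)$ be the formula saying that $\chi(y,z)$ decides $\phi(x,y)$. Apply Lemma \ref{Lsample} to $X$, the sets $W_m$, the formula $D$ and $\delta=\varepsilon$. We obtain $(a_1,\dots,a_n)$ and $J$, with $|J|\geq(1-2\varepsilon)n$ and $(a_i\,|\,i\in J)\in W_{|J|}$. Choose witnesses for these $a_i$ which together form a Morley sequence, and choose $d'\equiv d\,(M)$ such that $\theta(\bar M,d')$ contains all of them. By Claim 1, $D(a_i,d')$ holds for all $i\in J$. Since $(a_1,\dots,a_n)$ is an $\varepsilon$-sample for $D$, we have $\mu(D(x,d'))\geq1-3\varepsilon$. Finally, $\chi(y,d')\in\q$ by $M$-invariance, so we may take $\sigma=\chi(y,d')$.\qed

\medskip
Recall from \cite{Me} that $\rr(z)$ \emph{dominates} $\q(y)$ if $\rr\cup t\vdash\q$ for some small $M$ and some $t(z,y)\in S(M)$ extending $\rr_{\strok M}\cup\q_{\strok M}$.

\medskip
\noindent{\em Proof of Theorem \ref{Ttrans}.} \ By Theorem \ref{Tmain}, $\q$ is generically stable, hence definable and symmetric.

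\smallskip
(1) We work in a larger monster, in which $\bar M$ is small. The invariant extension $\q'$ of $\q$ to it is again regular and generically stable, since a counterexample could be copied into $\bar M$ over a base for $\q$. Let $P$ be the set of realizations of $\q$, with the pregeometry $\cl=\cl_{\q',\bar M}$. By generic stability, a formula outside $\q'$ defines a subset of $P$ of finite dimension.

By Fact \ref{Forth}, $\nu(N_\phi(\q))>0$ for some $\phi(x,y)$ over $\bar M$. Let $\eta(x)$ be the $\q$-definition of $\phi$. Replacing $\phi$ by $\phi(x,y)\Leftrightarrow\neg\eta(x)$ does not change $N_\phi(\q)$, so we may assume that $\phi(a,y)\notin\q'$ for all $a$. The sets
$$Z_k=\{\tp(a/\bar M)\,|\,\dim\phi(a,P)\geq k\}$$
are closed, their intersection is empty, and $Z_1=N_\phi(\q)$. So for some $k\geq1$ there is a closed set $K\subseteq Z_k\smallsetminus Z_{k+1}$ with $\nu(K)>0$. In the same way, $\rr\nor\q$ gives $c\models\rr$ and $\psi(z,y)$ over $\bar M$ such that $\psi(c,P)$ is non-empty and of finite dimension. Let $\bar e$ be a basis of $\psi(c,P)$.

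Let $\Sigma(x,y_1,\dots,y_k)$ be the partial type saying that $\tp(x/\bar M)\in K$, that $\bar y$ is a Morley sequence in $\q'$ over $\bar M\bar e$, and that $\phi(x,y_l)$ holds for all $l$. If $(a,\bar b)\models\Sigma$ then $\bar b$ is a basis of $\phi(a,P)$ and $\bar e\bar b$ is independent. Hence
$$\phi(a,P)\cap\psi(c,P)\subseteq\cl(\bar b)\cap\cl(\bar e)=\cl(\emptyset)=\emptyset.$$
By compactness there is $\sigma\in\q$ such that $\Sigma\vdash\neg\rho(x,c)$, where $\rho(x,z)$ is the formula $\exists y(\sigma(y)\wedge\phi(x,y)\wedge\psi(z,y))$.

Now let $s\in K$. Take $a\models s$ and a basis $\bar b$ of $\phi(a,P)$. An automorphism over $\bar M$ which moves $\bar b$ to a Morley sequence over $\bar M\bar e$ sends $a$ to a solution of $\neg\rho(x,c)$. One which moves $b_1$ to $e_1$ sends $a$ to a solution of $\rho(x,c)$. Therefore $K\subseteq N_\rho(\rr)$, and $\nu\nor\rr$ by Fact \ref{Forth}.

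\smallskip
(2) Let $\rr$ be invariant and $\rr\nor\q$. Choose $c\models\rr$ and $b\models\q$ with $b\not\models\q_{\strok\bar Mc}$. Choose a base $M$ for $\q$ such that $\rr$ is $M$-invariant and $b\not\models\q_{\strok Mc}$, and let $t=\tp(c,b/M)$. Suppose that $(c',b')\models\rr\cup t$. Given $d\in\bar M$, let $\mathfrak s$ be a global coheir of $\tp(d/M)$. Then $dc'\models(\mathfrak s\otimes\rr)_{\strok M}$ and $b'\not\models\q_{\strok Mc'}$, so $b'\models\q_{\strok Md}$ by Fact \ref{Fwt}. Thus $\rr\cup t\vdash\q$.

Conversely, suppose that $\rr\cup t\vdash\q$, where $t\in S(M)$. Enlarging $M$ and $t$, we may assume that both types are $M$-invariant. If $\rr\perp\q$ then $t$ is the restriction to $M$ of $\q(y)\otimes\rr(z)$. So if $b\in\bar M$ realizes $\q_{\strok M}$ and $c\models\rr$, then $(c,b)\models\rr\cup t$. This gives $b\models\q$, which is impossible since $\q$ is non-algebraic.\qed

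\section{Symmetric types}\label{Sex}

In this section we prove Theorem \ref{Tgraph}. The types $\p_v$ will be types of isolated vertices in a random multipartite graph. To make them finitely satisfiable, we approximate that graph by vertices of finite ``level''. A similar use of unbounded finite parameters occurs in constructions of simple non-low theories, such as \cite{CK}.

Fix a graph $\Gamma$ without loops. The language has a sort $P_v$ for each vertex $v$, unary predicates $U_k$ ($k\geq1$) on each sort, and a binary relation between $P_v$ and $P_w$ for each edge $vw$. We view these relations as a single symmetric adjacency relation $E$. In particular, elements of the same sort are never adjacent. We require the $U_k$ to be pairwise disjoint. An element has \emph{level} $k$ if it lies in $U_k$, and level $\infty$ if it lies in no $U_k$. An \emph{upper neighbour} of $a$ is a neighbour of strictly greater level. A structure is \emph{admissible} if:

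\smallskip
- no two elements of the same finite level are adjacent, and

- each element of finite level $k$ has at most $k$ upper neighbours.

\smallskip\noindent
These conditions are expressed by universal sentences. A subset is \emph{closed} if it contains the upper neighbours of its elements, and $\langle A\rangle$ is the least closed set containing $A$. Note that $\langle A\cup B\rangle=\langle A\rangle\cup\langle B\rangle$, that closures of finite sets are countable, and that elementary substructures are closed. Consider the following extension property.

\smallskip
(Ext) \ If $C$ is a set of at most $k$ elements of levels greater than $k$, from sorts adjacent to $v$, then infinitely many elements of $P_v$ of level $k$ have exactly $C$ as their set of upper neighbours.

\smallskip\noindent
The theory $T_\Gamma$ consists of admissibility and the first-order sentences expressing (Ext) with ``exactly'' restricted to an arbitrary finite set of sorts. Sufficiently saturated models satisfy (Ext) itself. The theory is consistent: adding an element as in (Ext), with no neighbours outside $C$, preserves admissibility and does not change the upper neighbours of old elements, so a model can be built as the union of a chain.

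\begin{lem}\label{Lqe}
Let $\bar M\models T_\Gamma$ be a monster, let $B$ be a small admissible structure, and let $A\subseteq B$ be closed. Every embedding of $A$ onto a closed subset of $\bar M$ extends to an embedding of $B$ onto a closed subset of $\bar M$. Consequently, $T_\Gamma$ is complete and isomorphisms between closed sets are elementary.
\end{lem}
\begin{proof}
Identify $A$ with its image. We must realize the quantifier-free diagram of $B$ over $A$, together with formulas saying, for each $b\in B\smallsetminus A$ of finite level and each sort, that $b$ has no upper neighbours in that sort except those it has in $B$.

Take a finite fragment of these conditions, and let $B_0$ be the finite set of elements that it mentions. Let $N$ exceed $|B_0|$, all finite levels in $B_0$, and all $k$ such that $U_k$ occurs in the fragment. Modify $B_0$ by giving the elements of $B_0\smallsetminus A$ of level $\infty$ distinct finite levels greater than $N$. The modified structure is admissible and $A\cap B_0$ is closed in it. The elements which originally had finite level keep their upper neighbours.

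Choose images for the elements of $B_0\smallsetminus A$ in order of decreasing level, using (Ext). Give each image the prescribed sort and level, and let its upper neighbours be exactly the images of the upper neighbours in the modified $B_0$. Avoid the elements of $A\cap B_0$, their upper neighbours in $\bar M$, and the images already chosen; these form a finite set. This yields an embedding of the modified $B_0$ over $A\cap B_0$, and it satisfies the fragment. The first assertion follows by saturation, and the second by back-and-forth.
\end{proof}

\begin{lem}\label{Lsimple}
$T_\Gamma$ is simple.
\end{lem}
\begin{proof}
Call $A$ and $B$ independent over $C$ if $\langle A\rangle\cap\langle B\rangle\subseteq\langle C\rangle$. By the Kim--Pillay theorem \cite[Theorem 4.2]{KP}, it suffices to show that this automorphism-invariant relation satisfies symmetry, transitivity, finite character, local character, extension, and the independence theorem over models. The first four follow from the properties of closures noted above. The free amalgam of two admissible structures over a common closed subset is admissible, and both factors are closed in it. With Lemma \ref{Lqe} this gives extension.

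For the independence theorem, let $B_1,B_2\supseteq M$ be closed, with $B_1\cap B_2=M$. Let $a_1\equiv a_2\,(M)$ satisfy $\langle Ma_i\rangle\cap B_i=M$. The structures $\langle Ma_1\rangle$ and $\langle Ma_2\rangle$ are isomorphic over $M$ by a map sending $a_1$ to $a_2$. Let $A$ be a copy of them which meets $B_1\cup B_2$ only in $M$. Define a structure on $A\cup B_1\cup B_2$ by keeping the structure of $B_1\cup B_2$ and making each $A\cup B_i$ a copy of $\langle Ma_i\rangle\cup B_i$. Each of $A,B_1,B_2$ is closed in its union with either of the others, so no element acquires a new upper neighbour. Hence the structure is admissible, and the three pairwise unions are closed in it. Embed it over $B_1\cup B_2$ by Lemma \ref{Lqe}. The copy of $a_1$ and $a_2$ in $A$ then realizes $\tp(a_1/B_1)\cup\tp(a_2/B_2)$, and it is independent from $B_1\cup B_2$ over $M$.
\end{proof}

\noindent{\em Proof of Theorem \ref{Tgraph}.} \ Call an element \emph{free over $B$} if it has level $\infty$, lies outside $\langle B\rangle$, and has no neighbour in $\langle B\rangle$. By Lemma \ref{Lqe}, $P_v$ contains elements free over any small $B$, and they all have the same type over $B$. Therefore the formulas
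\begin{equation}\label{Egen}
\neg U_k(x)\ \ (k\geq1),\qquad x\neq c,\qquad\neg E(x,c)\qquad(c\in\bar M),
\end{equation}
with $x$ of sort $P_v$ and $c$ of the appropriate sorts, generate a complete $\emptyset$-invariant type $\p_v$. An element of $P_v$ realizes $\p_{v\,\strok B}$ exactly when it is free over $B$.

\smallskip
(1) Suppose that $b$ realizes $\p_{v\,\strok\emptyset}$ but not $\p_{v\,\strok B}$, and let $a\models\p_{v\,\strok B}$. Then $a\neq b$, and $a$ is not adjacent to $b$ because they have the same sort. As $b$ has level $\infty$, we have $\langle Bb\rangle=\langle B\rangle\cup\{b\}$. So $a$ is free over $Bb$, which proves regularity over $\emptyset$. Exchanging the terms of a Morley sequence $(a,b)$ over $B$ is an automorphism of the closed set $\langle B\rangle\cup\{a,b\}$, so $\p_v$ is symmetric.

A formula $\phi(x,d)$ belongs to $\p_v$ if and only if there exist parameters for which a finite conjunction of formulas from (\ref{Egen}) implies it. This is an open condition on $\tp(d)$. The same holds for $\neg\phi(x,d)$, so $\p_v$ is definable over $\emptyset$.

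By (Ext), choose $e_k\in P_v$ of level $k$ with no upper neighbours, and let $M$ contain all the $e_k$. An element of level $\infty$ is adjacent to no $e_k$. An element of finite level $l$ is adjacent to at most $l$ of the $e_k$ with $k>l$. Thus each formula in (\ref{Egen}) holds of all but finitely many $e_k$, and so $\tp(e_k/\bar M)$ converges to $\p_v$. Finite approximation now follows from Mazur's lemma, as in \cite{G}. Namely, given $\phi(x,z)$, the characteristic functions of the formulas $\phi(e_k,z)$ are continuous on $S_z(M)$. They converge pointwise, hence weakly, to the characteristic function of the $\p_v$-definition of $\phi$, which is also continuous. So some convex combination of them with rational coefficients is uniformly within $\delta$ of that function. Listing the $e_k$ with the corresponding multiplicities gives a $\delta$-sample in $M$.

\smallskip
(2) Let $v\neq w$, and let $a\models\p_v$ and $b\models\p_w$ in a larger monster. The set $\bar M\cup\{a,b\}$ is closed, so $\tp(a,b/\bar M)$ is determined by whether $a$ and $b$ are adjacent. If $vw$ is not an edge of $\Gamma$ then they cannot be adjacent. If it is an edge then both possibilities occur, by Lemma \ref{Lqe}.

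\smallskip
(3) Let $vw$ be an edge, and let $(a_i\,|\,i<\omega)$ be a Morley sequence in $\p_v$ over $\emptyset$. Its terms form a closed set. By Lemma \ref{Lqe}, some $b\in P_w$ of level $\infty$ is adjacent to all of them. Since $E(x,b)\notin\p_v$, the type $\p_v$ is not generically stable.\qed

\begin{rmk}
If finite satisfiability is not wanted, the levels can be left out. Take the sorts $P_v$ with independent random bipartite graphs along the edges of $\Gamma$. This theory eliminates quantifiers. Let $\p_v$ be the type of a new element of $P_v$ with no neighbour in $\bar M$. Then $\p_{v\,\strok B}\vdash\p_{v\,\strok Bb}$ for \emph{every} $b\in P_v$ not realizing $\p_{v\,\strok B}$, so $\p_v$ is strongly regular in the sense of \cite{PT}. These types are symmetric and definable, and their non-orthogonality graph is again $\Gamma$. So the answer to Tanovi\'c's question is negative for strongly regular types too.
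\end{rmk}

\end{document}
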